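\documentclass[10pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frv}{\mathfrak{v}}
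\newcommand{\R}{\mathbb{R}}
\newcommand{\Sl}{\widetilde{\mathrm{Sl}}(2,\mathbb{R})}

\begin{document}

\title[Heterotic solitons with parallel torsion]{A short classification of Heterotic solitons with parallel torsion on four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moroianu, Murcia and Shahbazi that classifies compact four-dimensional Heterotic solitons with vanishing dilaton and parallel torsion. The Einstein equation of the system says that a multiple of the curvature operator of the connection with torsion is an orthogonal projection, and the dilaton equation fixes its rank. Rank one produces a Sasakian structure, whose metric we write as a sum of two squares. Rank two produces $\Sl$ or $\mathrm{E}(1,1)$, by the Jacobi identity. Rank three produces hyperbolic space.
\end{abstract}

\maketitle


\section{Introduction}
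\label{sec:intro}

This article is concerned with the \emph{Heterotic soliton system}, which Moroianu, Murcia and Shahbazi \cite{MMS} obtained from four-dimensional Heterotic supergravity by taking the gauge group to be trivial. When the dilaton vanishes, its unknowns are a Riemannian metric $g$ and a 1-form $\alpha$ on an oriented four-manifold $M$, and it reads:
\begin{gather}
\label{eq:Einstein}
\Ric^g + \tfrac12\,\alpha\otimes\alpha - \tfrac12 |\alpha|^2 g + \kappa\,\frv(\mR^{\alpha}\circ\mR^{\alpha}) = 0\, ,\\
\label{eq:dilaton}
\kappa\,|\mR^{\alpha}|^2 = |\alpha|^2\, ,\\
\label{eq:Bianchi}
\dd\alpha = 0\, ,\qquad \delta^g\alpha = \kappa\,\big(|(\mR^{\alpha})^{+}|^2 - |(\mR^{\alpha})^{-}|^2\big)\, .
\end{gather}
Here $\kappa>0$ is a constant and $\mR^{\alpha}$ is the curvature of the metric connection with skew torsion $-\ast\alpha$. The remaining notation is fixed in Section \ref{sec:prelim}. The solutions with $\alpha$ parallel are the source of the non-supersymmetric compactification backgrounds found in \cite{MMS}. Our purpose is to give a simpler proof of their classification \cite[Theorems 1.3 and 4.9]{MMS}, which in brief is the following.

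\begin{theorem}
\label{thm:intro}
Let $(g,\alpha)$ be a non-flat solution of \eqref{eq:Einstein}--\eqref{eq:Bianchi} with $\alpha$ parallel, on a compact, connected and oriented four-manifold. Then $2\kappa|\alpha|^2\in\{1,2,3\}$, and the leaves of $\ker\alpha$ are all isometric to one oriented Riemannian three-manifold $(\Sigma,h)$. For the three values of $2\kappa|\alpha|^2$ we have, respectively:
\begin{enumerate}[leftmargin=*]
\item The metric $h$ determines a Sasakian structure on a double cover of $\Sigma$.
\item $(\Sigma,h)$ is a quotient, by a discrete group of isometries, of $\Sl$ or $\mathrm{E}(1,1)$ with a left-invariant metric of principal Ricci curvatures $(0,0,-\frac{1}{2\kappa})$.
\item $(\Sigma,h)$ is hyperbolic.
\end{enumerate}
\end{theorem}

\noindent
Theorem \ref{thm:main} contains the full statement, with the converse and the explicit Sasakian structure. The results of \cite{MMS} on moduli of manifolds of type $S^1\times S^3$ are independent of it and are not discussed here.

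The proof differs from that of \cite{MMS} in three places. First, we do not expand the quadratic term of \eqref{eq:Einstein} in the Ricci tensor. In terms of the normalized eigenvalues $p_i$ of $\mR^{\alpha}$, the whole system becomes:
\begin{equation*}
p_i^2=p_i\, ,\qquad p_1+p_2+p_3=2\kappa|\alpha|^2\, ,
\end{equation*}
which accounts at once for the three cases. The second and main difference concerns case (2). Let $\xi$ be a unit eigenvector field for the simple Ricci eigenvalue, and let $\cC=\nabla\xi$. The proof in \cite{MMS} diagonalizes the symmetric part of $\cC$ on a suitable open set, computes the Levi-Civita connection and three curvature components in that frame, and solves a second-order differential equation. It ends with an open-and-closed argument and a computation of the Killing form. We diagonalize $\cC$ itself. The resulting frame need not be orthogonal, but it is defined everywhere on a finite cover. One Jacobi identity and one maximum argument show that its brackets are constant, and they come out in standard form. Third, in case (1) we write the Sasakian metric as $\frac{1}{8\kappa}h+h(\cC\,\cdot\,,\cC\,\cdot\,)$, so that its positivity needs no proof.

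Several ingredients are not new. Lemma \ref{lemma:Riccati} and its proof are the part of \cite[Lemma 4.8]{MMS} that we retain, and the same equations appear in the work of Schmidt and Wolfson \cite{SW}. When $\Sigma$ has finite volume, which may fail here, case (2) can also be deduced from \cite[Theorem 1.1]{SW}. That theorem is proved by studying Christoffel symbols along the flow of $\xi$ and applying Singer's homogeneity criterion. Both \cite{MMS} and \cite{SW} exploit the behavior of the frame along this flow, and some global input is needed because there are many non-homogeneous local solutions \cite{Kowalski}. The idea of computing brackets in a frame of stable and unstable directions comes from the rigidity theory of Anosov flows, see Green \cite{Green} and Ghys \cite{Ghys}, and see \cite{Hozoori} for a use of that theory in contact metric geometry. The three-dimensional Heterotic soliton system has since been studied in \cite{MMS2,MPS}, where an additional equation of Yang--Mills type leaves only hyperbolic manifolds and Heisenberg quotients.

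None of the results of these papers is used below. Beyond elementary Riemannian geometry, we need only de Rham's splitting theorem and Cartan's theorem on Maurer--Cartan forms.


\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions}

We write $\nabla$ for the Levi-Civita connection and $\mR^g_{v,w}=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$ for its curvature. The tensor $\mR^{\alpha}$ is the curvature of:
\begin{equation*}
\nabla^{\alpha}_v w := \nabla_v w-\tfrac12 (\ast\alpha)(v,w,\cdot)^{\sharp}\, .
\end{equation*}
We regard it as a 2-form with values in skew endomorphisms, with self-dual and anti-self-dual parts $(\mR^{\alpha})^{\pm}$. Skew endomorphisms carry the inner product $\frv(A,B)=-\tr(AB)$. As in \cite{MMS}, for an orthonormal basis $\{e_a\}$ we set:
\begin{equation*}
\frv(\mR^{\alpha}\circ\mR^{\alpha})(v,w):=\sum_a \frv(\mR^{\alpha}_{v,e_a},\mR^{\alpha}_{w,e_a})\, ,\qquad
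|\mR^{\alpha}|^2:=\tfrac12\tr_g \frv(\mR^{\alpha}\circ\mR^{\alpha})\, .
\end{equation*}

\begin{definition}
A \emph{null Heterotic soliton with parallel torsion} is a solution $(g,\alpha)$ of \eqref{eq:Einstein}--\eqref{eq:Bianchi} with $\nabla\alpha=0$ and $\alpha\neq0$.
\end{definition}

\noindent
If $\alpha=0$, then \eqref{eq:dilaton} forces $g$ to be flat. Hence the condition $\alpha\neq 0$ discards no non-flat solution.

\begin{definition}
\label{def:Sasaki}
A \emph{Sasakian structure} consists of a Riemannian metric $h_S$, a unit vector field $\xi_S$ with dual 1-form $\eta_S$, and an endomorphism field $\Psi$, such that:
\begin{equation*}
\Psi^2=-\Id+\eta_S\otimes\xi_S\, ,\qquad \dd\eta_S=h_S(\cdot\,,\Psi\,\cdot)\, ,
\end{equation*}
and such that the following skew-symmetric tensor vanishes:
\begin{equation*}
\cN(v,w):=\Psi^2[v,w]+[\Psi v,\Psi w]-\Psi[\Psi v,w]-\Psi[v,\Psi w]+\dd\eta_S(v,w)\,\xi_S\, .
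\end{equation*}
\end{definition}

\noindent
The two equations imply that $\Psi$ is skew for $h_S$, and hence that $h_S(\Psi\,\cdot,\Psi\,\cdot)=h_S-\eta_S\otimes\eta_S$. We use $\dd\eta(v,w)=(\nabla_v\eta)(w)-(\nabla_w\eta)(v)$ and the normalization of \cite{MMS}. The rescaled structure $(\frac14h_S,2\xi_S,\frac12\eta_S,\Psi)$ has the other common normalization, with a factor $2$ in the second equation.

\subsection{The foliation defined by $\alpha$}
\label{subsec:foliation}

From now on $(M,g)$ is a compact, connected and oriented Riemannian four-manifold and $\alpha\neq0$ is a parallel 1-form. The distribution $\cH:=\ker\alpha$ is parallel, hence integrable with totally geodesic leaves, and it is oriented by $\ast\alpha$. By de Rham's theorem, the universal cover of $(M,g,\alpha)$ is:
\begin{equation}
\label{eq:cover}
(\R\times N,\ \dd t^2+\hat h,\ |\alpha|\,\dd t)\, ,
\end{equation}
with $(N,\hat h)$ complete and simply connected. Deck transformations preserve $\dd t$, so they have the form $(t,x)\mapsto(t+\tau,\psi(x))$. Those with $\tau=0$ form a discrete group $\Gamma_0$ of isometries of $N$ acting freely, and every leaf of $\cH$ is isometric to:
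\begin{equation*}
(\Sigma,h):=(N,\hat h)/\Gamma_0\, .
\end{equation*}
The tensors $\mR^g$ and $\Ric^g$ vanish on $\alpha^{\sharp}$ and restrict on $\cH$ to the corresponding tensors of the leaves.


\section{Heterotic solitons with parallel torsion}
\label{sec:parallel}

\subsection{The curvature as a projection}

\begin{proposition}
\label{prop:projection}
The pair $(g,\alpha)$ is a null Heterotic soliton with parallel torsion if and only if $r:=2\kappa|\alpha|^2$ belongs to $\{1,2,3\}$ and the principal Ricci curvatures of $h$ are the constants $(\mu_1,\mu_1,\mu_2)$ given by:
\begin{equation}
\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
r & 1 & 2 & 3\\ \hline
\mu_1 & -\frac{1}{4\kappa} & 0 & -\frac{1}{4\kappa}\\
\mu_2 & \frac{1}{4\kappa} & -\frac{1}{2\kappa} & -\frac{1}{4\kappa}
\end{array}
\end{equation}
\end{proposition}

\begin{proof}
Let $\times$ be the cross product of $\cH$, extended by zero on $\alpha^{\sharp}$, and put $J_v w:=v\times w$. Then $\nabla^{\alpha}_v=\nabla_v-\frac12|\alpha|J_v$. Since $J$ is parallel and $[J_v,J_w]=J_{v\times w}$, we get:
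\begin{equation*}
\mR^{\alpha}_{v,w}=\mR^g_{v,w}+\tfrac14|\alpha|^2J_{v\times w}\, .
\end{equation*}
In particular $\alpha^{\sharp}\lrcorner\,\mR^{\alpha}=0$. The 4-form $\frv(\mR^{\alpha}\wedge\mR^{\alpha})$ is therefore zero, which means that $|(\mR^{\alpha})^+|^2=|(\mR^{\alpha})^-|^2$, and \eqref{eq:Bianchi} holds. Equation \eqref{eq:Einstein} also holds whenever one of its arguments is $\alpha^{\sharp}$.

At a given point, let $(e_1,e_2,e_3)$ be a positive orthonormal basis of $\cH$ made of Ricci eigenvectors, with eigenvalues $\rho_i$. Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. In dimension three such a basis diagonalizes the curvature operator:
\begin{equation}
\label{eq:diagonal}
\mR^g_{e_j,e_k}=-K_i\,J_{e_i}\, ,\qquad \rho_i=K_j+K_k\, ,
\end{equation}
where $K_i$ is the sectional curvature of the plane spanned by $e_j$ and $e_k$. Setting $p_i:=\frac r4-2\kappa K_i$, we obtain:
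\begin{equation}
\label{eq:p}
2\kappa\,\mR^{\alpha}_{e_j,e_k}=p_i\,J_{e_i}\, ,\qquad 2\kappa\rho_i=\tfrac r2-p_j-p_k\, .
\end{equation}
The $J_{e_i}$ are orthogonal of squared norm $2$. Hence $2\kappa^2\,\frv(\mR^{\alpha}\circ\mR^{\alpha})$ is diagonal on $\cH$, with $i$-th entry $p_j^2+p_k^2$. After multiplication by $2\kappa$, equations \eqref{eq:Einstein} and \eqref{eq:dilaton} become:
\begin{equation*}
(p_j^2-p_j)+(p_k^2-p_k)=0\, ,\qquad p_1^2+p_2^2+p_3^2=r\, .
\end{equation*}
Three numbers whose pairwise sums vanish are all zero. So the system says that each $p_i$ is $0$ or $1$, and that exactly $r$ of them equal $1$. As $r>0$, the possibilities for $(p_1,p_2,p_3)$ are, up to order, $(0,0,1)$, $(1,1,0)$ and $(1,1,1)$. For fixed $r$, the second formula in \eqref{eq:p} is a bijection between triples $(p_i)$ and triples $(\rho_i)$, and it sends these three triples to the columns of \eqref{eq:table}.
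\end{proof}

\subsection{The simple Ricci eigendirection}

Let $(g,\alpha)$ be a soliton with $r\in\{1,2\}$, so that $\mu_1\neq\mu_2$. The unit vectors in $\cH$ with Ricci eigenvalue $\mu_2$ form a double cover of $M$, possibly disconnected, which carries a tautological unit vector field $\xi$. On this cover, let $\eta$ be the 1-form dual to $\xi$, let $\cD:=\cH\cap\xi^{\perp}$, and define:
\begin{equation*}
\cC\colon\cH\to\cD\subset\cH\, ,\qquad \cC v:=\nabla_v\xi\, .
\end{equation*}
For sections $v,w$ of $\cH$ we then have:
\begin{equation}
\label{eq:basic}
[\xi,v]=\nabla_{\xi}v-\cC v\, ,\qquad \dd\eta(v,w)=h(\cC v,w)-h(v,\cC w)\, .
\end{equation}

\begin{lemma}
\label{lemma:Riccati}
We have $\cC\xi=0$, $\tr\cC=0$ and $\nabla_{\xi}\cC=0$. Moreover, $\cC^2=-\frac{\mu_2}{2}\Id$ on $\cD$.
\end{lemma}

\begin{proof}
On each leaf, $\Ric^h=\mu_1h+(\mu_2-\mu_1)\,\eta\otimes\eta$ has constant trace, so it is divergence-free by the contracted Bianchi identity. This gives $\cC\xi+(\tr\cC)\,\xi=0$. The two summands are orthogonal, so both vanish. In particular $\nabla_{\xi}\xi=0$, and $\nabla_{\xi}$ preserves $\cD$.

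Taking $e_3=\xi$ in \eqref{eq:diagonal} gives $K_1=K_2=\frac{\mu_2}{2}$. Hence, for every section $v$ of $\cD$:
\begin{equation*}
\tfrac{\mu_2}{2}\,v=\mR^g_{v,\xi}\xi=-\nabla_{\xi}(\cC v)+\cC[\xi,v]=-(\nabla_{\xi}\cC)v-\cC^2v\, .
\end{equation*}
The square of a trace-free endomorphism of a plane is scalar. Thus $\nabla_{\xi}\cC$ is both scalar and trace-free on $\cD$, and so it vanishes there. It also vanishes on $\xi$.
\end{proof}

\subsection{The classification}

We denote by $\mathrm{E}(1,1)$ the simply connected Lie group $\R\ltimes\R^2$ in which $s\in\R$ acts by $\mathrm{diag}(e^s,e^{-s})$.

\begin{theorem}
\label{thm:main}
Let $\kappa>0$, let $(M,g)$ be a compact, connected and oriented Riemannian four-manifold, and let $\alpha\neq0$ be a parallel 1-form. Let $(\Sigma,h)$ be the common model of the leaves of $\ker\alpha$, and let $(N,\hat h)$ be its universal cover, as in \eqref{eq:cover}. Then $(g,\alpha)$ is a null Heterotic soliton with parallel torsion if and only if one of the following holds:
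\begin{enumerate}[leftmargin=*]
\item $\kappa|\alpha|^2=\frac12$ and $h$ has principal Ricci curvatures $(-\frac1{4\kappa},-\frac1{4\kappa},\frac1{4\kappa})$. In this case, with $\lambda:=1/\sqrt{8\kappa}$, the tensors:
\begin{equation}
\label{eq:Sasaki}
h_S:=\lambda^2h+h(\cC\,\cdot\,,\cC\,\cdot\,)\, ,\qquad \xi_S:=\lambda^{-1}\xi\, ,\qquad \eta_S:=\lambda\,\eta\, ,\qquad \Psi:=-\lambda^{-1}\cC
\end{equation}
form a Sasakian structure on the double cover of $\Sigma$ on which $\xi$ is defined.

\item $\kappa|\alpha|^2=1$ and $(N,\hat h)$ is isometric to $\Sl$ or $\mathrm{E}(1,1)$ with a left-invariant metric of principal Ricci curvatures $(0,0,-\frac1{2\kappa})$.

\item $\kappa|\alpha|^2=\frac32$ and $(N,\hat h)$ is the hyperbolic space of scalar curvature $-\frac{3}{4\kappa}$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each of the three cases, $r$ and the principal Ricci curvatures form a column of \eqref{eq:table}, so $(g,\alpha)$ is a soliton by Proposition \ref{prop:projection}. Conversely, let $(g,\alpha)$ be a soliton. If $r=3$, then $\hat h$ is a complete Einstein metric of scalar curvature $-\frac{3}{4\kappa}$ on a simply connected three-manifold, which gives (3). For $r\in\{1,2\}$ put $\lambda:=\sqrt{|\mu_2|/2}$.

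\medskip
\noindent{\bf Case $r=1$.} We work on a leaf. By Lemma \ref{lemma:Riccati}, $\cC^2=-\lambda^2(\Id-\eta\otimes\xi)$, that is, $\Psi^2=-\Id+\eta_S\otimes\xi_S$. The tensor $h_S$ is positive definite, with $h_S(\xi_S,\cdot)=\eta_S$ and $\eta_S(\xi_S)=1$. Since $\cC v\perp\xi$, equation \eqref{eq:basic} gives:
\begin{equation*}
h_S(v,\Psi w)=-\lambda\,h(v,\cC w)-\lambda^{-1}h(\cC v,\cC^2w)=\lambda\big(h(\cC v,w)-h(v,\cC w)\big)=\dd\eta_S(v,w)\, .
\end{equation*}
In particular $\xi_S\lrcorner\,\dd\eta_S=0$. Again by \eqref{eq:basic}, $[\xi,\cC v]-\cC[\xi,v]=(\nabla_{\xi}\cC)v=0$, so $\cL_{\xi_S}\Psi=0$. For a nowhere vanishing local section $v$ of $\cD$, it follows that:
\begin{equation*}
\cN(\xi_S,v)=-\Psi(\cL_{\xi_S}\Psi)v=0\, ,\qquad
\cN(v,\Psi v)=\big(\eta_S([v,\Psi v])+\dd\eta_S(v,\Psi v)\big)\,\xi_S=0\, .
\end{equation*}
As $(\xi_S,v,\Psi v)$ is a frame, $\cN=0$. This proves (1).

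\medskip
\noindent{\bf Case $r=2$.} By Lemma \ref{lemma:Riccati}, $\cC$ has eigenvalues $\lambda$ and $-\lambda$ on $\cD$. On a finite cover $\bar M$ of $M$, which is still compact, choose unit sections $u_{\pm}$ of $\cD$ with $\cC u_{\pm}=\pm\lambda u_{\pm}$, and put $c:=g(u_+,u_-)$. Since $\nabla_{\xi}\cC=0$, the vector $\nabla_{\xi}u_{\pm}$ is a multiple of $u_{\pm}$. It is also orthogonal to $u_{\pm}$, so it vanishes. Hence $\xi(c)=0$. By \eqref{eq:basic} we have $\eta([u_+,u_-])=-\dd\eta(u_+,u_-)=-2\lambda c$, and since $\cH$ is integrable:
\begin{equation}
\label{eq:brackets}
[\xi,u_{\pm}]=\mp\lambda\,u_{\pm}\, ,\qquad [u_+,u_-]=-2\lambda c\,\xi+a_+u_++a_-u_-\, ,
\end{equation}
for some smooth functions $a_{\pm}$ on $\bar M$. The Jacobi identity and the first relation give $[\xi,[u_+,u_-]]=0$, which reads:
\begin{equation*}
\xi(a_{\pm})=\pm\lambda\,a_{\pm}\, .
\end{equation*}
On the other hand, $\xi(c)=0$ gives:
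\begin{equation*}
\xi(u_{\pm}(c))=[\xi,u_{\pm}](c)=\mp\lambda\,u_{\pm}(c)\, .
\end{equation*}
A function $f$ on $\bar M$ with $\xi(f)=\pm\lambda f$ is zero, because $0=\xi(f^2)=\pm2\lambda f^2$ at a maximum of $f^2$. Therefore $a_{\pm}=0$ and $u_{\pm}(c)=0$, so $c$ is constant along the leaves.

Lift $(\xi,u_+,u_-)$ to $\R\times N$ and restrict to a slice. We obtain a frame of $N$ with constant inner products and constant brackets:
\begin{equation*}
[\xi,u_{\pm}]=\mp\lambda\,u_{\pm}\, ,\qquad [u_+,u_-]=-2\lambda c\,\xi\, .
\end{equation*}
These are the standard relations of $\frg=\mathfrak{sl}(2,\R)$ if $c\neq0$, and of $\frg=\mathfrak{e}(1,1)$ if $c=0$. Let $G$ be the simply connected group with Lie algebra $\frg$. Cartan's theorem \cite[Chapter 3]{Sharpe} states that a $\frg$-valued 1-form $\omega$ with $\dd\omega+\frac12[\omega,\omega]=0$ on a simply connected manifold is the pull-back of the Maurer--Cartan form by a map to $G$. Applied to the dual coframe, it gives a map $N\to G$ that carries our frame to a left-invariant frame. This map is a local isometry for a left-invariant metric on $G$. Since $N$ is complete it is a covering, and hence an isometry. This proves (2).
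\end{proof}

\noindent
Theorem \ref{thm:intro} follows, because $(\Sigma,h)=(N,\hat h)/\Gamma_0$. The table \eqref{eq:table} also shows that none of these solitons is flat.

\begin{remark}
The structure \eqref{eq:Sasaki} is the one constructed in \cite{MMS}. Indeed, let $\cA=\frac12(\cC-\cC^{\ast})$ be the skew part of $\cC$. For $v,w\in\cD$ we have:
\begin{equation*}
-2h(\cA\cC v,w)=-h(\cC^2v,w)+h(\cC v,\cC w)=h_S(v,w)\, ,
\end{equation*}
while $h_S(\xi,v)=0$ and $h_S(\xi,\xi)=\frac{\mu_2}{2}$. Item (1) of \cite[Theorem 4.9]{MMS} is printed with $\kappa|\alpha|^2=1$ and $\xi_S=\sqrt{\mu_2/2}\,\xi$. These are misprints: Proposition 4.6 of that paper and the proof of its Theorem 4.9 give $\kappa|\alpha|^2=\frac12$ and $\xi_S=\sqrt{2/\mu_2}\,\xi$, as above.
\end{remark}

\begin{remark}
Apart from ensuring completeness, compactness was used only to show that $\xi(f)=\pm\lambda f$ implies $f=0$. The theorem therefore remains true when $(M,g)$ is complete of finite volume. In that case the flow of $\xi$ preserves the volume of $\bar M$, because $\tr\cC=0$, and it multiplies $f$ by $e^{\pm\lambda t}$. The sets $\{|f|>s\}$ with $s>0$ then all have the same finite volume. This volume tends to zero as $s\to\infty$, so $f=0$.
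\end{remark}


\end{document}
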